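\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\QHom}{QHom}
\DeclareMathOperator{\QEnd}{QEnd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\Fq}{{\mathbb{F}_q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\FF}{{\underline{\mathcal{F}}}}
\newcommand{\ulM}{{\underline{M}}}
\newcommand{\Lbar}{{\overline{L}}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
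\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newenvironment{items}
{\begin{enumerate}\setlength{\itemsep}{0pt}\setlength{\parskip}{0pt}}
{\end{enumerate}}

\begin{document}

\title{Invariant Factors of Pure Anderson Motives and\\ Abelian $\tau$-Sheaves over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bornhofen and Hartl proved the analogs of Tate's theorems on abelian varieties over finite fields for pure Anderson motives and abelian $\tau$-sheaves. We give a short proof of their quasi-isogeny criterion, of their semisimplicity criterion, and of their description of the endomorphism algebra with its Hasse invariants. One Galois descent along the constant field extension reduces these results to the rational canonical form of a single matrix. The characteristic point may be $\infty$ wherever the original statements allow it. The proof also shows that the endomorphism algebra, together with its Frobenius element, determines the isogeny class of a pure Anderson motive without any semisimplicity assumption.
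\end{abstract}

\section*{Introduction}

By the work of Tate~\cite{Tat}, the Frobenius endomorphism of an abelian variety over a finite field determines both its isogeny class and its endomorphism algebra. In the arithmetic of function fields the same holds for Drinfeld modules; see Gekeler~\cite{Gek}. Bornhofen and Hartl~\cite{BH,BH2} extended the theory to Anderson's pure motives~\cite{And} and to the abelian $\tau$-sheaves of~\cite{Har}. Their main theorem is a quasi-isogeny criterion \cite[Theorem~3.25]{BH}. It is accompanied by a criterion for semisimplicity \cite[Theorem~3.11]{BH} and by a structure theorem for the endomorphism algebra \cite[Theorem~3.26]{BH}. This article gives a simpler proof of all three.

The original proof of the criterion starts from the Tate conjecture of Taguchi and Tamagawa~\cite{Tag,Tam} and approximates maps of Tate modules by global morphisms. It also uses the structure theory of semisimple algebras and Goss's Riemann hypothesis \cite[Theorem~5.6.10]{Gos}. The Hasse invariants are found, following Waterhouse and Milne~\cite{WM}, by decomposing local isoshtukas as modules over a non-commutative principal ideal domain, analyzing a diagram of residue fields, and constructing an explicit isomorphism with a matrix algebra. Arasteh Rad and Hartl later extended the criterion~\cite{AH1} and the formula for the invariants \cite[Theorem~3.31]{AH2} to $C$-motives, the latter again by means of local isoshtukas.

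To describe our argument, let $Q$ be the function field of a curve over $\Fq$, let $L=\BF_{q^e}$, and put $K=Q\otimes_\Fq L$. The generic fiber of an abelian $\tau$-sheaf over $L$ is a $K$-vector space $N$ with a semilinear bijection $\tau$. The Frobenius $\pi=\tau^e$ is linear, so it has invariant factors $a_1,a_2,\ldots$\,. We show that these polynomials classify $(N,\tau)$ and decide which objects are its quotients (\ref{PropDescent}). They are also the invariant factors of the Tate modules (\ref{PropTate}), and, with $a_i$ repeated $2i-1$ times, those of the endomorphism algebra (\ref{CorEnd}). Every condition in the quasi-isogeny criterion thereby becomes a condition on the $a_i$, and the implications can be read off (\ref{ThmCriterion}). Two conditions, shown in \cite{BH} to imply quasi-isogeny when the Frobenius is semisimple, turn out to imply it in general. For the Hasse invariants (\ref{ThmEnd}) we extend scalars to the unramified extension of degree exactly $e$ of a completion of $Q[\pi]$. A power of $\tau$ then generates a cyclic algebra in standard form, so no decomposition and no comparison of residue fields is needed.

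The tools are classical. Generic fibers were studied over $\overline{\BF}_q$ by Drinfeld~\cite{Dri} (see also \cite[Appendix~A]{LRS}). They appear in \cite[\S\S1.6, 2.1]{BH} as well, where they give a short proof of the Tate conjecture over finite fields. That a semilinear bijection is determined by its linear power belongs to the theory of Jacobson~\cite{Jac}, and is familiar from base change \cite[Chapter~1, Lemma~1.1]{AC}. See Kottwitz \cite[\S11]{Kot} for isocrystals, and Qi and Taylor~\cite{QT} for a recent general treatment and the link with cyclic algebras. The density argument in \ref{PropDescent} is the usual one for the Noether--Deuring theorem over an infinite field. The description of the centralizer of a matrix goes back to Frobenius, and recovering a torsion module from its endomorphisms is the subject of the Baer--Kaplansky theorem~\cite{Kap}. Our contribution is to derive the theorems of \cite{BH} from these tools alone. No result of \cite{BH} and no form of the Tate conjecture is assumed. Beyond basic algebra, the criterion needs only Lang's theorem, which is already required to know the rank of a Tate module. The Hasse invariants need in addition the standard facts on central simple algebras recalled in Section~\ref{SectEnd}.

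\tableofcontents

\subsection*{Notation}

\begin{tabular}{@{}p{0.2\textwidth}@{}p{0.8\textwidth}@{}}
$C$, $\infty$ & a smooth projective geometrically irreducible curve over $\Fq$, and a point in $C(\Fq)$,\\
$Q$, $A$ & the function field of $C$, and the ring $\Gamma(C\smallsetminus\{\infty\},\CO_C)$,\\
$z\in Q$ & a uniformizer at $\infty$,\\
$Q_v$, $A_v$, $\BF_v$ & the completion at a place $v$, its valuation ring, and its residue field,\\
$L$, $\Lbar$, $G$ & the field with $s=q^e$ elements, an algebraic closure, and $\Gal(\Lbar/L)$,\\
$C_L$, $A_L$, $K$ & the base changes of $C$, $A$, $Q$ to $L$; thus $K$ is the function field of $C_L$,\\
$\sigma$ & the automorphism of each of these induced by $\lambda\mapsto\lambda^q$ on $L$,\\
$c$, $\varepsilon$ & a fixed $\Fq$-morphism $\Spec L\to C$, the \emph{characteristic}, and its image point.
\end{tabular}

\medskip\noindent
Data belonging to a second object carry a prime.

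\section{Abelian $\tau$-Sheaves and Their Generic Fibers}

\subsection{Definitions}

By a \emph{$\tau$-space} we mean a finite dimensional $K$-vector space $N$ with a $\sigma$-semilinear bijection $\tau$. We write $\Hom_\tau(N,N')$ for the $Q$-vector space of $K$-linear maps commuting with $\tau$. The \emph{Frobenius} of $N$ is $\pi:=\tau^e\in\End_\tau(N)$.

In \cite{BH} an abelian $\tau$-sheaf is a commutative ladder of injections $\Pi_i:\F_i\to\F_{i+1}$ and $\tau_i:\sigma^*\F_i\to\F_{i+1}$ between vector bundles on $C_L$. If we identify all generic fibers by means of the $\Pi_i$, the $\tau_i$ become one semilinear map $\tau$. Writing $\tau\F_i$ for the image of $\sigma^*\F_i$, we obtain the following form of the definition.

\begin{Definition}\label{DefSheaf}
An \emph{abelian $\tau$-sheaf} $\FF$ of rank $r$ and dimension $d$ is a $\tau$-space $N$ of dimension $r$ with an increasing chain $(\F_i)_{i\in\Z}$ of coherent $\CO_{C_L}$-submodules of rank $r$ of the constant sheaf $N$, such that
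\begin{items}
\item there are integers $k,l>0$ with $ld=kr$ and $\F_{i+l}=\F_i(k\cdot\infty)$ for all $i$,
\item $\dim_L\F_{i+1}/\F_i=d$ for all $i$,
\item for all $i$ we have $\tau\F_i\subset\F_{i+1}$, and the quotient has $L$-dimension $d$ and is supported on the graph of $c$.
\end{items}
Its \emph{weight} is $\wt(\FF)=k/l$.
\end{Definition}

We exclude the zero sheaf, for which the quasi-isogeny criterion is trivial. By condition~1 all the $\F_i$ agree away from $\infty$. Hence $M:=\Gamma(C_L\smallsetminus\{\infty\},\F_0)$ is stable under $\tau$.

A \emph{morphism} $\FF\to\FF'$ is an $f\in\Hom_\tau(N,N')$ with $f\F_i\subset\F'_i$ for all $i$. If equality always holds, $\FF'$ is a \emph{quotient} of $\FF$. An \emph{isogeny} is an injective morphism such that all $\F'_i/f\F_i$ are supported above one finite set of closed points of $C$. A \emph{quasi-morphism}, respectively \emph{quasi-isogeny}, is a morphism, respectively isogeny, $\FF\to\FF'(D)$ for some effective divisor $D$ on $C$. Two of them are identified if they agree on $N$. This defines $\QHom(\FF,\FF')\subset\Hom_\tau(N,N')$ and $\QEnd(\FF)$. Finally, $\FF$ is \emph{simple} if it has no non-zero proper quotient, and \emph{semisimple} if it is quasi-isogenous to a direct sum of simple abelian $\tau$-sheaves.

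\subsection{Quasi-Morphisms, Quotients and Weights}

The next three lemmas contain all the geometry we need. They correspond to results in \cite[\S1.6]{BH}, \cite[\S1.4]{BH} and \cite[Theorem~5.6.10]{Gos}, and the degree count in the second is taken from \cite{BH}.

\begin{Lemma}\label{LemHom}
If $\wt(\FF)=\wt(\FF')$, then $\QHom(\FF,\FF')=\Hom_\tau(N,N')$, and the quasi-isogenies are its bijective elements.
\end{Lemma}

\begin{proof}
Since the weights agree, one pair $(k,l)$ serves for both sheaves. Let $f\in\Hom_\tau(N,N')$. As $C_L\to C$ is finite, there is an effective divisor $D$ on $C$ with $f\F_i\subset\F'_i(D)$ for $0\le i<l$. By periodicity this holds for all $i$. If $f$ is bijective, the cokernels are torsion and their supports are periodic in $i$, so $f$ is a quasi-isogeny. The converse is clear.
\end{proof}

\begin{Lemma}\label{LemQuot}
Let $\varepsilon\ne\infty$ and let $f:N\to N'\ne0$ be a surjection of $\tau$-spaces. Then the sheaves $\G_i:=f\F_i$ form a quotient of $\FF$ with generic fiber $N'$ and weight $\wt(\FF)$.
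\end{Lemma}

\begin{proof}
The chain increases, $\G_{i+l}=\G_i(k\cdot\infty)$, and $\tau\G_i\subset\G_{i+1}$. The sheaf $\G_{i+1}/\tau\G_i$ is a quotient of $\F_{i+1}/\tau\F_i$, so it is supported on the graph of $c$. This graph avoids $\infty$, and the $\G_i$ agree away from $\infty$. Hence $\delta:=\dim_L\G_{i+1}/\tau\G_i$ is independent of $i$. The automorphism $\sigma$ preserves the cardinalities of residue fields, so $\deg\tau\G_i=\deg\sigma^*\G_i=\deg\G_i$. Therefore $\dim_L\G_{i+1}/\G_i=\delta$, and summing over a period gives $l\delta=k\dim_KN'$.
\end{proof}

\begin{Lemma}\label{LemWeight}
Let $\alpha$ be an eigenvalue of $\pi$ in an algebraic closure of $K$, and let $w$ be a valuation of this closure above a place $u\ne\varepsilon$ of $Q$. Then
\[
w(\alpha)=0\quad\text{if }u\ne\infty,\qquad\qquad w(\alpha)=-e\cdot\wt(\FF)\cdot w(z)\quad\text{if }u=\infty.
\]
In particular, if $\varepsilon\ne\infty$, any one eigenvalue of $\pi$ determines the weight.
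\end{Lemma}

\begin{proof}
Localizing $\F_i$ above $u$ gives a lattice $\Lambda_i\subset N$ over the principal ideal domain $\CO_{C,u}\otimes_\Fq L$. Since $u\ne\varepsilon$, we have $\tau\Lambda_i=\Lambda_{i+1}$. If $u\ne\infty$, the $\Lambda_i$ coincide and $\pi$ is an automorphism of $\Lambda_0$. If $u=\infty$, then $z^k\tau^l\Lambda_0=\Lambda_0$, so $z^{ke}\pi^l$ is an automorphism of $\Lambda_0$. The eigenvalues of such an automorphism and their inverses are integral over $\CO_{C,u}$, and so have valuation zero.
\end{proof}

\begin{Remark}\label{RemMotives}
Let $\varepsilon\ne\infty$. A \emph{pure Anderson motive} $\ulM$ of weight $k/l>0$ amounts to an $A_L$-lattice $M$ in a $\tau$-space $N$ with two properties: $\tau M\subset M$ with quotient supported on the graph of $c$, and $M$ extends to a vector bundle $\CM\subset N$ on $C_L$ with $z^k\tau^l\CM_\infty=\CM_\infty$.

The three lemmas hold for these objects too. Clearing denominators gives $\Hom(\ulM,\ulM')\otimes_AQ=\Hom_\tau(N,N')$, so $\ulM$ and $\ulM'$ are isogenous if and only if $N\cong N'$. In Lemma~\ref{LemQuot} take $fM$ with its extension $f\CM$. In Lemma~\ref{LemWeight} take for $\Lambda_0$ the localization of $\CM$. From now on we use only $N$, $M$ and these lemmas. So all results below also hold for pure Anderson motives, with ``isogenous'' in place of ``quasi-isogenous''.
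\end{Remark}

\section{The Invariant Factors of the Frobenius}

\subsection{Linear Algebra}

Let $\Omega$ be a field and let $X$ be an $\Omega[x]$-module of finite dimension over $\Omega$. Then $X\cong\bigoplus_{i\ge1}\Omega[x]/(a_i)$ for unique monic polynomials $a_i$ with $a_{i+1}\mid a_i$, almost all equal to $1$. These are the \emph{invariant factors} of $X$. By uniqueness they do not change under extension of $\Omega$. The minimal polynomial of $x$ on $X$ is $a_1$, and the characteristic polynomial is $\prod_ia_i$. The module is semisimple if and only if $a_1$ is squarefree. We recall three standard consequences.

\begin{Lemma}\label{LemLin}
\begin{items}
\item $X'$ is isomorphic to a quotient of $X$ if and only if $a'_i\mid a_i$ for all $i$.
\item $\End_{\Omega[x]}(X)\cong\bigoplus_i\bigl(\Omega[x]/(a_i)\bigr)^{2i-1}$ as an $\Omega[x]$-module.
\item The center of $\End_{\Omega[x]}(X)$ is the image of $\Omega[x]$.
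\end{items}
\end{Lemma}

\begin{proof}
1. The condition is clearly sufficient. For $P$ irreducible and $j\ge1$, the indices $i$ with $P^j\mid a_i$ form an initial segment, whose length is the dimension of $P^{j-1}X/P^jX$ over $\Omega[x]/(P)$. This dimension cannot increase on passing to a quotient.

2. The module of maps from the $i$-th to the $j$-th summand is isomorphic to $\Omega[x]/(a_{\max(i,j)})$, and exactly $2m-1$ pairs $(i,j)$ have maximum $m$.

3. Let $\xi$ generate the first summand. A central element $g$ commutes with the projection onto this summand, so $g\xi=b\xi$ for some $b\in\Omega[x]$. Every element of $X$ is killed by $a_1$, hence equals $h\xi$ for some endomorphism $h$, and $gh\xi=hg\xi=bh\xi$.
\end{proof}

\subsection{Descent from $\pi$ to $\tau$}

We regard a $\tau$-space $N$ as a $K[x]$-module with $x$ acting as $\pi$. From now on $a_1,a_2,\ldots$ denote its invariant factors, and we put
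\[
\mu:=a_1,\qquad \chi:=\prod_ia_i,\qquad E:=\End_\tau(N),\qquad F:=Q[\pi]\subset E.
\]
If $N$ is the generic fiber of $\FF$, then $E=\QEnd(\FF)$ by Lemma~\ref{LemHom}.

\begin{Proposition}\label{PropDescent}
Let $N$ and $N'$ be $\tau$-spaces.
\begin{items}
\item The $a_i$ lie in $Q[x]$. In particular $\mu$ is the minimal polynomial of $\pi$ over $Q$.
\item The natural map $K\otimes_Q\Hom_\tau(N,N')\to\Hom_{K[x]}(N,N')$ is bijective.
\item $\Hom_\tau(N,N')$ contains a surjection if and only if $a'_i\mid a_i$ for all $i$. It contains a bijection if and only if $a'_i=a_i$ for all $i$.
\end{items}
\end{Proposition}

\begin{proof}
1. Since $\tau$ commutes with $\pi$, it carries a cyclic decomposition of $N$ with factors $a_i$ to one with factors $\sigma(a_i)$. By uniqueness $\sigma(a_i)=a_i$.

\smallskip
2. On $H:=\Hom_{K[x]}(N,N')$ the operator $\theta(f):=\tau'f\tau^{-1}$ is $\sigma$-semilinear, satisfies $\theta^e=\id$, and has fixed space $H^\theta=\Hom_\tau(N,N')$. So the assertion is Galois descent for vector spaces. Explicitly, let $(\lambda_j)$ and $(\lambda_j^*)$ be bases of $L/\Fq$ that are dual for the trace. Then the matrix $(\lambda_j^{q^i})_{i,j}$ and the transpose of $((\lambda_j^*)^{q^i})_{i,j}$ are inverse to each other. Hence $\sum_j\lambda_j^*\lambda_j^{q^i}$ equals $1$ for $i=0$ and $0$ for $0<i<e$. Together with $\lambda=\sum_j\lambda_j^*\tr(\lambda_j\lambda)$ for $\lambda\in L$, this shows that
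\[
H\longrightarrow L\otimes_\Fq H^\theta=K\otimes_QH^\theta,\qquad f\longmapsto\sum_j\lambda_j^*\otimes\sum_{i=0}^{e-1}\theta^i(\lambda_jf)
\]
is inverse to the natural map.

\smallskip
3. Divisibility is necessary by Lemma~\ref{LemLin}/1. Suppose it holds, and let $f_1,\ldots,f_m$ be a $Q$-basis of $\Hom_\tau(N,N')$. By the same lemma and by 2, some $K$-linear combination of the $f_j$ is surjective. So some minor of size $\dim_KN'$ of $\sum_jt_jf_j$ is a non-zero polynomial in $K[t_1,\ldots,t_m]$. As $Q$ is infinite, this polynomial is non-zero at some point of $Q^m$, which gives the required surjection. The statement on bijections follows by comparing dimensions.
\end{proof}

\begin{Corollary}\label{CorEnd}
The center of $E$ is $F\cong Q[x]/(\mu)$. With $x$ acting by multiplication with $\pi$,
\[
E\;\cong\;\bigoplus_i\bigl(Q[x]/(a_i)\bigr)^{2i-1}
\]
as a $Q[x]$-module. In particular $a_i$ is the $i^2$-th invariant factor of $E$.
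\end{Corollary}

\begin{proof}
We have $K\otimes_QE=\End_{K[x]}(N)$. Centers commute with field extension and invariant factors are unchanged by it. So the claims follow from Lemma~\ref{LemLin}.
\end{proof}

\subsection{Tate Modules}

Let $\FF$ be an abelian $\tau$-sheaf and fix a place $v\ne\varepsilon,\infty$ of $Q$, with uniformizer $y\in Q$. By condition~3 of Definition~\ref{DefSheaf}, $\tau$ is bijective on $M/v^nM$. Let $T_n$ be the set of fixed points of $\tau\otimes\Frob_q$ on $(M/v^nM)\otimes_L\Lbar$. The \emph{Tate modules} of $\FF$ are
\[
T_v\FF:=\varprojlim T_n\qquad\text{and}\qquad V_v\FF:=T_v\FF\otimes_{A_v}Q_v .
\]
The group $G$ acts continuously through $\Lbar$, and $\pi\otimes1$ induces an endomorphism $\pi_v$.

We use Lang's theorem in the following form; see \cite{Lan} and \cite[Lemma~1.8.2]{And}. \emph{If $\phi$ is a bijective $\Frob_q$-semilinear map of a finite dimensional $\Lbar$-vector space $X$, then $X^\phi\otimes_\Fq\Lbar\to X$ is bijective.} The comparison with $M$ that it yields is well known; see \cite[\S6]{TW}.

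\begin{Proposition}\label{PropTate}
\begin{items}
\item The invariant factors of $\pi_v$ on $V_v\FF$ are the $a_i$. In particular $\pi_v$ has minimal polynomial $\mu$ and characteristic polynomial $\chi$.
\item A $Q_v$-linear map $V_v\FF\to V_v\FF'$ is $G$-equivariant if and only if it intertwines $\pi_v$ and $\pi'_v$.
\end{items}
\end{Proposition}

\begin{proof}
1. Lang's theorem gives $T_n\otimes_\Fq\Lbar=(M/v^nM)\otimes_L\Lbar$. By faithful flatness $T_n$ is free of rank $r$ over $A/v^n$, and $T_{n+1}/v^nT_{n+1}=T_n$. Hence $T_v\FF$ is free of rank $r$ over $A_v$, and in the limit
\[
T_v\FF\otimes_{A_v}R\;=\;M\otimes_{A_L}R,\qquad\text{where }R:=\varprojlim\,(A/v^n\otimes_\Fq\Lbar)=(\BF_v\otimes_\Fq\Lbar)[[y]].
\]
An $\Fq$-embedding $\BF_v\to\Lbar$ maps $R$ to the field $\Omega:=\Lbar((y))$, which thereby contains both $Q_v$ and $K$ over $Q$. We obtain $V_v\FF\otimes_{Q_v}\Omega\cong N\otimes_K\Omega$, with $\pi_v$ corresponding to $\pi$.

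2. On $T_n$ we have $\id=(\tau\otimes\Frob_q)^e=\pi\otimes\Frob_s$. So the topological generator $\Frob_s$ of $G$ acts as $\pi_v^{-1}$.
\end{proof}

\begin{Remark}\label{RemSep}
The extensions $K/Q$ and $Q_v/Q$ are separable. For the latter, let $p$ be the characteristic. Then $Q^{1/p}=Q(y^{1/p})$ and $y$ is not a $p$-th power in $Q_v$. So $Q^{1/p}$ and $Q_v$ are linearly disjoint over $Q$, which is Mac\,Lane's criterion. Consequently it does not matter whether we ask $\mu$ to be squarefree over $Q$, $K$ or $Q_v$. If it is, we call $\pi$ \emph{semisimple}. This is equivalent to the semisimplicity of $F$, and to that of $\pi_v$.
\end{Remark}

\section{The Theorems of Bornhofen and Hartl}

\subsection{Semisimplicity}

We begin with \cite[Theorem~3.11]{BH}. It is not needed for the quasi-isogeny criterion.

\begin{Theorem}\label{ThmSemisimple}
Let $\FF$ be an abelian $\tau$-sheaf over $L$.
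\begin{items}
\item $E$ is semisimple if and only if $\pi$ is semisimple. If $\varepsilon\ne\infty$, this holds if and only if $\FF$ is semisimple.
\item If $E$ is a division algebra, then $\FF$ is simple. The converse holds if $\varepsilon\ne\infty$.
\end{items}
\end{Theorem}

\begin{proof}
If the $\tau$-space $N$ is semisimple, then so is $E$ by Schur's lemma. If $E$ is semisimple, its center $F$ is reduced, so $\pi$ is semisimple. Now let $\pi$ be semisimple and let $f:N\to N'$ be a surjection of $\tau$-spaces. It splits over $K[x]$. By Proposition~\ref{PropDescent}/2 the map $\Hom_\tau(N',N)\to\End_\tau(N')$, $g\mapsto fg$, becomes surjective after tensoring with $K$, and so is surjective. Thus $f$ splits, and $N$ is semisimple. It follows also that $N$ is simple if and only if $E$ is a division algebra.

If $N$ is simple, then clearly $\FF$ is simple. Let $\varepsilon\ne\infty$. Then the converse holds by Lemma~\ref{LemQuot}, and so $N$ is semisimple whenever $\FF$ is. Finally, if $N=\bigoplus_jN_j$ with $N_j$ simple, then by Lemmas~\ref{LemHom} and~\ref{LemQuot} the sheaf $\FF$ is quasi-isogenous to the sum of its images in the $N_j$.
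\end{proof}

\subsection{The Quasi-Isogeny Criterion}

For $\varepsilon\ne\infty$ the \emph{Zeta function} of $\FF$, or of the motive $(M,\tau)$, is
\[
Z(t):=\prod_{i=0}^r\det(1-t\wedge^i\pi_v)^{(-1)^{i+1}} .
\]
In the main theorem we keep the numbering of \cite[Theorem~3.25]{BH} and add the conditions 1.0 and 2.0. Recall from Proposition~\ref{PropTate} that $\chi$ is the characteristic polynomial of $\pi_v$.

\begin{Theorem}\label{ThmCriterion}
Let $\FF$ and $\FF'$ be abelian $\tau$-sheaves over $L$, of the same weight if $\varepsilon=\infty$, and let $v\ne\varepsilon,\infty$ be a place of $Q$.
\begin{enumerate}
\item The conditions
\begin{items}
\item[1.0.] $a'_i\mid a_i$ for all $i$,
\item[1.1.] $\FF'$ is quasi-isogenous to a quotient of $\FF$,
\item[1.2.] there is a $G$-equivariant linear surjection $V_v\FF\to V_v\FF'$,
\item[1.3.] $\chi'\mid\chi$,
\item[1.4.] $\mu'\mid\mu$ and $r'\le r$
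\end{items}
are related as follows:
\[
\begin{array}{l@{\qquad}l}
1.1\Rightarrow1.0\Leftrightarrow1.2\Rightarrow1.3,\ 1.4&\text{in all cases,}\\
1.0\Rightarrow1.1&\text{if }\varepsilon\ne\infty,\\
1.3\Rightarrow1.0&\text{if $\pi_v$ and $\pi'_v$ are semisimple,}\\
1.4\Rightarrow1.0&\text{if $\mu$ is irreducible over $Q$.}
\end{array}
\]
\item The conditions
\begin{items}
\item[2.0.] $a_i=a'_i$ for all $i$,
\item[2.1.] $\FF$ is quasi-isogenous to $\FF'$,
\item[2.2.] $V_v\FF\cong V_v\FF'$ as $Q_v[G]$-modules,
\item[2.3.] $\chi=\chi'$,
\item[2.4.] $\mu=\mu'$ and $r=r'$,
\item[2.5.] some isomorphism of $Q$-algebras $E\cong E'$ sends $\pi$ to $\pi'$,
\item[2.6.] some isomorphism of $Q_v$-algebras $E\otimes_QQ_v\cong E'\otimes_QQ_v$ sends $\pi\otimes1$ to $\pi'\otimes1$,
\item[2.7.] $Z=Z'$ (considered only for $\varepsilon\ne\infty$)
\end{items}
are related as follows:
\[
\begin{array}{l@{\qquad}l}
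2.0\Leftrightarrow2.1\Leftrightarrow2.2\Leftrightarrow2.5\Leftrightarrow2.6\Rightarrow2.3,\ 2.4&\text{in all cases,}\\
2.3\Leftrightarrow2.7&\text{if }\varepsilon\ne\infty,\\
2.3\Rightarrow2.0&\text{if $\pi_v$ and $\pi'_v$ are semisimple,}\\
2.4\Rightarrow2.0&\text{if $\mu$ is irreducible over $Q$.}
\end{array}
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
If 1.0 holds, then $\pi$ and $\pi'$ share an eigenvalue. So $\FF$ and $\FF'$ have the same weight, by Lemma~\ref{LemWeight} if $\varepsilon\ne\infty$ and by hypothesis otherwise.

\smallskip
1. By Proposition~\ref{PropDescent}/3, condition 1.0 says that $N'$ is a quotient of $N$. This follows from 1.1, and for $\varepsilon\ne\infty$ it implies 1.1 by Lemmas~\ref{LemQuot} and~\ref{LemHom}. Proposition~\ref{PropTate} and Lemma~\ref{LemLin}/1 give $1.0\Leftrightarrow1.2$. Since $\chi=\prod_ia_i$, $\mu=a_1$ and $r=\deg\chi$, condition 1.0 implies 1.3 and 1.4.

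If $\mu$ is squarefree, then $a_i$ is the product of the monic irreducible $P$ with $P^i\mid\chi$, and likewise for $\mu'$. This gives $1.3\Rightarrow1.0$. If $\mu$ is irreducible and 1.4 holds, then the two sequences consist of $r/\deg\mu$, respectively $r'/\deg\mu$, copies of $\mu$ followed by ones. This gives $1.4\Rightarrow1.0$.

\smallskip
2. Part 1, applied in both directions, gives all the stated implications among 2.0, 2.2, 2.3 and 2.4. Proposition~\ref{PropDescent}/3 and Lemma~\ref{LemHom} give $2.0\Leftrightarrow2.1$. Conjugation by a quasi-isogeny gives $2.1\Rightarrow2.5$, and $2.5\Rightarrow2.6$ is trivial. An isomorphism as in 2.6 is $Q_v[x]$-linear. Comparing the $i^2$-th invariant factors of its two sides gives $a_i=a'_i$ by Corollary~\ref{CorEnd}. So $2.6\Rightarrow2.0$.

Finally let $\varepsilon\ne\infty$. The reciprocal roots of $\det(1-t\wedge^i\pi_v)$ are the products of $i$ of the $r$ roots of $\chi$, so $\chi$ determines $Z$. For $w$ above $\infty$ these products have valuation $-ie\wt(\FF)w(z)$ by Lemma~\ref{LemWeight}, and this decreases strictly with $i$. So the factors of $Z$ do not cancel, and the roots of $\chi$, with their multiplicities, are the reciprocal zeroes of $Z$ of largest valuation. Thus $Z$ determines $\chi$.
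\end{proof}

Since an irreducible minimal polynomial makes $\pi_v$ semisimple (Remark~\ref{RemSep}), the theorem contains every implication proved in \cite[Theorem~3.25]{BH}. There 2.5 and 2.6 are shown to imply 2.1 only for semisimple Frobenius. One line of the table in \cite{BH} has to be read with care.

\begin{Example}
For irreducible $\mu$, that table displays $1.2\Leftarrow1.3\Leftarrow1.4$. What is proved, there as here, is that 1.4 implies both 1.3 and 1.2. Condition 1.3 alone does not imply 1.2 in this situation. Indeed, let $A=\Fq[t]$, $L=\Fq$, $\varepsilon=(t)$ and $\F_i=\F'_i=\CO_C(i\cdot\infty)^2$, with
\[
\tau=\begin{pmatrix}t&0\\0&t\end{pmatrix},\qquad\tau'=\begin{pmatrix}t&t\\0&t\end{pmatrix}.
\]
Then $\mu=x-t$ and $\chi=\chi'=(x-t)^2$, but $a'_1=(x-t)^2$ does not divide $a_1$.
\end{Example}

\subsection{The Endomorphism Algebra and Its Hasse Invariants}\label{SectEnd}

We use three standard facts; see \cite[\S\S7, 28--32]{Rei}.
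\begin{items}
\item[(a)] Let $\Phi$ be a non-archimedean local field with normalized valuation $w$, let $U/\Phi$ be unramified of degree $e$ with Frobenius automorphism $\rho$, and let $b\in\Phi^\times$. The cyclic algebra $(U/\Phi,\rho,b)=\bigoplus_{i=0}^{e-1}U\phi^i$, with $\phi u=\rho(u)\phi$ and $\phi^e=b$, is central simple over $\Phi$ with Hasse invariant $w(b)/e\in\mathbb{Q}/\Z$.
\item[(b)] If $W\ne0$ is a finitely generated left module over a central simple algebra $\Delta$, then $\End_\Delta(W)$ is central simple and Brauer equivalent to $\Delta^{\rm op}$.
\item[(c)] A central simple algebra over a global field is determined by its dimension and its local invariants.
\end{items}

Factor $\chi=\prod_PP^{m_P}$ into monic irreducible polynomials over $Q_v$, and set $r_{Q_v}(\chi,\chi):=\sum_Pm_P^2\deg P$. The endomorphism $\pi_v$ is \emph{absolutely semisimple} if it stays semisimple over every extension field, that is, if $\mu$ is separable. By a place of a product of fields we mean a place of one of the factors. The following is \cite[Theorem~3.26]{BH}.

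\begin{Theorem}\label{ThmEnd}
Let $\FF$ be an abelian $\tau$-sheaf of rank $r$ over $L$ whose Frobenius $\pi$ is semisimple, and let $v\ne\varepsilon,\infty$ be a place of $Q$.
\begin{enumerate}
\item $E$ is a semisimple algebra with center $F$.
\item $r\le[E:Q]=r_{Q_v}(\chi,\chi)\le r^2$.
\item The following are equivalent: $E=F$; \ $E$ is commutative; \ $[F:Q]=r$; \ $[E:Q]=r$; \ $\chi$ is squarefree over $Q_v$. They hold if $\chi$ is separable, and the converse is true if $\pi_v$ is absolutely semisimple.
\item The following are equivalent: $F=Q$; \ $E$ is central simple over $Q$; \ $[E:Q]=r^2$; \ $\chi$ is the $r$-th power of a linear polynomial over $Q_v$. They imply that $\chi$ is purely inseparable, that is, has only one root, and the converse is true if $\pi_v$ is absolutely semisimple. If they hold and $\varepsilon\ne\infty$, then $E$ is characterized by its invariants, which are $\wt(\FF)$ at $\infty$, $-\wt(\FF)$ at $\varepsilon$, and $0$ elsewhere.
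\item Let $w$ be a place of $F$, viewed as a normalized valuation, with completion $F_w$ and residue field $\BF_w$. Then in $\mathbb{Q}/\Z$
\[
\inv_wE\;=\;-\frac{[\BF_w:\Fq]}{[L:\Fq]}\cdot w(\pi).
\]
This equals $0$ if $w\nmid\varepsilon\infty$, and $\wt(\FF)\cdot[F_w:Q_\infty]$ if $w\mid\infty$ and $\varepsilon\ne\infty$.
\end{enumerate}
\end{Theorem}

\begin{proof}
1. This is contained in Corollary~\ref{CorEnd} and Theorem~\ref{ThmSemisimple}.

\smallskip
2. As $\mu$ is squarefree over $Q_v$, each $P$ divides $a_1,\ldots,a_{m_P}$ exactly once and divides no other $a_i$. So Corollary~\ref{CorEnd} gives
\[
[E:Q]=\sum_i(2i-1)\deg a_i=\sum_Pm_P^2\deg P .
\]
Since $\sum_Pm_P\deg P=r$, this is at least $r$, with equality if and only if all $m_P=1$. It is at most $r^2$, with equality if and only if some $m_P=r$.

\smallskip
3. By 1, the proof of 2, and $[F:Q]=\deg\mu$, each of the five conditions says that $\chi=\mu$. This holds if $\chi$ is separable, and it makes $\chi$ separable if $\mu$ is.

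\smallskip
4. In the same way each of the four conditions says that $\deg\mu=1$. Then $\chi$ has only one root. Conversely, a separable $\mu$ with only one root is linear. The last assertion follows from 5, from the product formula for $\pi\in Q^\times$, and from (c).

\smallskip
5. Put $n=[\BF_w:\Fq]$. Let $U/F_w$ be the unramified extension of degree $e$, with Frobenius automorphism $\rho$. Its constant field has $q^{ne}$ elements, so we may choose an $\Fq$-embedding $L\to U$, and then $\rho(\lambda)=\lambda^{q^n}$ for $\lambda\in L$. The ring $F_L:=F\otimes_\Fq L=K[x]/(\mu)$ acts on $N$ and maps to $U$. Set
\[
W:=U\otimes_{F_L}N,\qquad\phi:=\rho\otimes\tau^n .
\]
The map $\phi$ is well defined, because $\rho$ and $\tau^n$ are semilinear for the same automorphism $\id\otimes\Frob_q^n$ of $F_L$. It is $\rho$-semilinear and $\phi^e=\pi^n$. Hence $W$ is a module over the cyclic algebra $\Delta:=(U/F_w,\rho,\pi^n)$.

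Proposition~\ref{PropDescent}/2 says that $F_L\otimes_FE=\End_{F_L}(N)$. Since $F_L$ is a product of fields, $N$ is projective over it, and extension of scalars gives
\[
U\otimes_FE=\End_U(W).
\]
The left side contains $U$, so $W\ne0$. As $E$ commutes with $\tau$, conjugation by $\phi$ on the right side is $\rho\otimes\id$ on the left side. Taking fixed points yields $F_w\otimes_FE=\End_\Delta(W)$. By (a) and (b),
\[
\inv_wE=-\inv\Delta=-\frac{n\cdot w(\pi)}{e}.
\]
The image of $\pi$ in each factor of $F$ is a root of $\mu$. So the two special cases follow from Lemma~\ref{LemWeight}, because $n\cdot w(z)=[F_w:Q_\infty]$ for $w\mid\infty$.
\end{proof}

\end{document}
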